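\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Tracking or One More Grade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare two ways of motivating students: sorting them by ability, so that each track can be graded differently, and grading everyone on a finer scale. When productive values are binary, a single comprehensive school with $K+1$ grades achieves at least the effort and welfare of every school system with $K$ grades per school. This holds for every $K$, every test, every distribution of ability, and any number of tracks. The extra grade cannot be dispensed with. With more than two productive values and monotone likelihood ratios, $2K-1$ grades suffice, and all of them may be needed even with three values.
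\end{abstract}

\section{Introduction}

A single standard rarely suits all students. An exam that stretches the strongest may discourage the weakest, and this observation has long served as an argument for tracking. \citet{BV} give the argument a precise form. In their model, employers infer a student's productive value from his school and his grade, and the student works in order to improve that inference. They show that it can be optimal to form two ability tiers and to grade the top tier more leniently.

Their schools report only ``pass'' or ``fail'', on the basis of one particular test. A planner who finds a common standard too blunt has, however, a second remedy. She can keep the students together and lengthen the grading scale, say by adding a distinction. This remedy requires neither knowledge of individual ability nor the power to assign students to schools. We ask how many additional grades are needed to replace tracking.

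Two forces bear on the answer.
\begin{itemize}
\item Tracks can place their grade boundaries in different places. Two tracks with $K$ grades each use up to $2K-2$ boundaries. A comprehensive school needs $2K-1$ grades to reproduce them all.
\item A student's track tells employers something about him. This leaves less for his grade to reveal, and so lowers the return to effort.
\end{itemize}
The first force suggests that the number of additional grades should grow with $K$. Our main result is that, with binary productive values, one grade is always enough. For any test, any population, and any school system with $K$ grades per school, some comprehensive school with $K+1$ grades generates at least as much effort and at least as much welfare (Theorem~\ref{thm1}). The gain from optimal sorting is therefore never larger than the gain from one more grade.

We then establish the limits of this result. For every $K\geq2$, tracking can be strictly better than any comprehensive school with $K$ grades. Without the extra grade, pooling gives up at most a fraction $1/K$ of the return to effort, and this bound is sharp (Proposition~\ref{prop2}). The number of productive values also matters. With three or more values, the number of grades needed in the worst case is exactly $2K-1$ (Theorem~\ref{thm2}). As $K+1=2K-1$ when $K=2$, this difference is invisible under pass/fail grading.

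We retain the economic assumptions of \citet{BV}. Schools have equal resources, there are no direct peer effects, and the marginal cost of effort is convex. Our results thus concern the incentive case for tracking, and say nothing about gains from tailored teaching. They compare total welfare, so individual students may lose from pooling.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:effort} studies equilibrium effort. Section~\ref{sec:main} contains the main theorem. Section~\ref{sec:same} holds the grading scale fixed, Section~\ref{sec:three} allows more productive values, and Section~\ref{sec:conc} concludes.

\paragraph{Related Literature.}
The closest paper is \citet{BV}. We replace their set of pass/fail rules by all rules based on an arbitrary test. They show that two schools with the same grading rule should be merged, and we borrow their argument for passing from the return to effort to welfare. Our contribution is to show that schools with different rules can be merged as well, at the price of one grade. The effect of group labels on skill investment is a classic theme of the literature on statistical discrimination \citep{LS,CL}.

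Coarse grades are studied by \citet{DG} and \citet{OR}, and costly performance categories by \citet{LY}. \citet{DJT} express career-concern incentives as a covariance and give conditions under which finer information strengthens them; we use both ideas in Section~\ref{sec:three}. \citet{KY}, \citet{Tian} and \citet{LSZ} characterize optimal partitions with a given number of cells. In particular, \citet{Tian} shows that additional cells have decreasing returns. \citet{BNOP} note that the information retained by an optimal quantizer need not be concave in the prior. Proposition~\ref{prop1} bounds the corresponding failure of concavity in our setting by the value of one cell. We are not aware of an earlier result of this kind.

The form of our comparison follows \citet{BK}, who show that one more bidder is worth more than an optimal auction. The proof uses three standard tools: concavification \citep{KG}, the integral representation of divergences \citep[see][]{RW}, and systematic sampling \citep{Madow}.

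\section{Model}\label{sec:model}

There are finitely many students. Each has a \textit{type} $\theta\in(0,\alpha)$, where $\alpha\in(0,1)$, and chooses an \textit{effort} $e\in[0,1-\alpha]$. His \textit{productive value} is 1 with probability $\theta+e$, and 0 otherwise. Effort costs $c(e)$, where $c(0)=c'(0)=0$, $c''>0$, $c'''\geq0$, and $c'(1-\alpha)>1$.

Every student takes a \textit{test}, which returns a \textit{mark} $y$ from a finite set. The mark has distribution $P$ if his productive value is 1, and distribution $Q$ if it is 0. These distributions are arbitrary.\footnote{Finiteness is immaterial for Theorem~\ref{thm1}. Given finitely many schools, the list of grades that a student would receive from each of them is itself a finite test.} A \textit{grading rule with $K$ grades} is a possibly random map $G$ from marks to $\{1,\dots,K\}$. We write $P_g$ and $Q_g$ for the probabilities of grade $g$ under $P$ and $Q$. Marks and grades that never occur are ignored.

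A \textit{school system with $K$ grades} assigns the students to schools $s=1,\dots,n$, and gives each school a rule $G_s$ with $K$ grades. School $s$ has population share $\lambda_s$ and average type $\bar\theta_s$. The average type in the population is $\bar\theta$. A system with $n=1$ is a \textit{comprehensive school}.

Employers know $\bar\theta_s$ and $G_s$. They see a student's school and grade, and nothing else. They pay him his expected productive value, given their conjecture about effort. Students maximize their expected wage net of the cost of effort.

\paragraph{Example.} Let there be three marks, with $P=(0,1-b,b)$ and $Q=(b,1-b,0)$. The informative pass/fail rules are then those whose two pass probabilities differ by a positive amount no larger than $b$. This is the model of \citet{BV}.

\section{Equilibrium Effort}\label{sec:effort}

We first derive the return to effort in a given school. We then develop a method for constructing rules with few grades and a high return.

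\begin{definition}
An effort $e$ is an \emph{equilibrium effort} in school $s$ if it is optimal for the students of $s$ when employers conjecture that they exert $e$.
\end{definition}

Suppose employers' prior belief about a student is $x\in(0,1)$, and let $M_g=xP_g+(1-x)Q_g$. Grade $g$ earns the wage $xP_g/M_g$, and effort raises its probability at the rate $P_g-Q_g$. The \textit{return to effort} is therefore the same for all types, and equals
\begin{equation}\label{eq:B}
B(G,x):=\sum_g(P_g-Q_g)\frac{xP_g}{M_g}
=x(1-x)\sum_g\frac{(P_g-Q_g)^2}{M_g}
=1-\sum_g\frac{P_gQ_g}{M_g}.
\end{equation}
So $B$ takes values in $[0,1]$, is concave in $x$, and is convex in $G$.

\begin{lemma}\label{lem1}
A school with average type $\bar\theta_s$ and rule $G$ has a unique equilibrium effort $\xi(\bar\theta_s,G)$, which solves $c'(e)=B(G,\bar\theta_s+e)$. Moreover, $\xi(\bar\theta_s,G)\geq e$ whenever $B(G,\bar\theta_s+e)\geq c'(e)$.
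\end{lemma}

\begin{proof}
The equation is the first-order condition of a strictly concave problem. If $G$ is uninformative then $B=0$, and the only solution is $e=0$. Otherwise $e\mapsto B(G,\bar\theta_s+e)-c'(e)$ is concave, positive at $0$, and negative at $1-\alpha$. It thus has a single zero, and is negative to the right of it.
\end{proof}

Now fix $x$. Define the \textit{index} of grade $g$ as $z_g:=(P_g-Q_g)/M_g$, and define the index of a mark in the same way. Indices lie in $[-1/(1-x),1/x]$ and have mean zero. The index of a grade is the average index of the marks that receive it.

Rank students by the index of their mark, from highest to lowest, breaking ties at random so that the rank is uniform on $[0,1]$ under the prior $x$. Let $\zeta(a)$ be the index at rank $a$. For a \textit{cutoff} $u\in[0,1]$, define
\[
\ell_u(\tau):=\int_0^u\big(\zeta(a)-\tau\big)\,da\quad\text{if }\tau\geq0,
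\qquad
\ell_u(\tau):=\int_u^1\big(\tau-\zeta(a)\big)\,da\quad\text{if }\tau<0 .
\]
Since $\zeta$ is non-increasing, $\ell_u(\tau)$ is concave in $u$. The top ranks also have the highest total index among all groups of a given mass. Hence, for any rule and any set $\Gamma$ of its grades with total mass $u$,
\begin{equation}\label{eq:NP}
\ell_u(\tau)\geq\sum_{g\in\Gamma}M_g(z_g-\tau)\qquad\text{for all }\tau\geq0.
\end{equation}

\begin{lemma}\label{lem2}
Take finitely many cutoffs $u_j$, not necessarily distinct, with weights $\mu_j\geq0$ whose sum is at most the integer $K$. Let $\omega_j:\mathbb R\to[0,\mu_j]$ be measurable functions of bounded support with $\sum_j\omega_j\leq1$. Then some rule $G$ with $K+1$ grades satisfies
\[
\frac{B(G,x)}{x(1-x)}\geq2\sum_j\int_{\mathbb R}\omega_j(\tau)\,\ell_{u_j}(\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
A finite set $U$ of cutoffs divides the ranks into at most $|U|+1$ intervals. Let $G_U$ be the rule that reports a student's interval. For this rule, $\max_{u\in U}\ell_u(\tau)^+$ equals $\sum_gM_g(z_g-\tau)^+$ if $\tau\geq0$, and $\sum_gM_g(\tau-z_g)^+$ if $\tau<0$ (an empty maximum is zero). Integrating gives
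\begin{equation}\label{eq:area}
2\int_{\mathbb R}\max_{u\in U}\ell_u(\tau)^+\,d\tau=\sum_gM_gz_g^2=\frac{B(G_U,x)}{x(1-x)}.
\end{equation}

Order the cutoffs increasingly, and lay half-open segments of lengths $\mu_1,\mu_2,\dots$ end to end in $[0,K)$. Draw $X$ uniformly from $[0,1)$. Put $u_j$ in $U$ if the $j$th segment contains one of the points $X,X+1,\dots,X+K-1$. Then $|U|\leq K$.

By concavity in $u$, the set $\{j:\ell_{u_j}(\tau)>a\}$ consists of consecutive indices. So at least one of them is selected with probability equal to the smaller of 1 and their total weight. This probability is at least the sum of their values $\omega_j(\tau)$. Integrating over $a>0$ yields
\[
\mathbb E\Big[\max_{u\in U}\ell_u(\tau)^+\Big]\geq\sum_j\omega_j(\tau)\,\ell_{u_j}(\tau)^+ .
\]
By \eqref{eq:area}, some realization of $G_U$ has the required property.
\end{proof}

Lemma~\ref{lem2} lets us treat grade boundaries as divisible. We may spread a budget of $K$ boundaries over as many cutoffs as we like, and an actual rule with $K+1$ grades will do at least as well.

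\section{Comprehensive Schools with One More Grade}\label{sec:main}

A school system with equilibrium efforts $e_s$ generates \textit{average effort} $\sum_s\lambda_se_s$ and \textit{welfare} $\bar\theta+\sum_s\lambda_s[e_s-c(e_s)]$. Our main result is the following.

\begin{theorem}\label{thm1}
For every school system with $K$ grades, there is a comprehensive school with $K+1$ grades whose average effort and welfare are both at least as large.
\end{theorem}

The theorem rests on an inequality about the return to effort.

\begin{proposition}\label{prop1}
Let $G_1,\dots,G_n$ be rules with $K$ grades, let $x_1,\dots,x_n\in(0,1)$, and let $x=\sum_s\lambda_sx_s$ be a convex combination. Then some rule $G$ with $K+1$ grades satisfies
\[
B(G,x)\geq\sum_s\lambda_sB(G_s,x_s).
\]
\end{proposition}

To prove it, we need to decide where the extra boundary should go. The next lemma does this. Its proof is longer and is given in the appendix.

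\begin{lemma}\label{lem3}
Let $p,r>0$, and define
\[
f_1(t):=\frac{p\,t^3}{p+1-t},\qquad f_2(t):=\frac{(1+r)\,t^3}{r+t},\qquad t\in[0,1].
\]
There is a continuous $\rho:[0,1]\to[0,1+r]$ with the following properties.
\begin{enumerate}
\item[(i)] $2\int_0^t\rho(\sigma)(t-\sigma)\,d\sigma\leq f_2(t)$ for all $t\in[0,1]$.
\item[(ii)] For any $0=t_0<t_1\leq\dots\leq t_J\leq1$, there are measurable functions $0=\Omega_0\leq\Omega_1\leq\dots\leq\Omega_J\leq p+\rho$ on $[0,1]$, and numbers $\varepsilon_j\geq0$ with $\sum_j\varepsilon_j\leq1+p+r$, such that for all $j\geq1$
\[
\Omega_j-\Omega_{j-1}\leq p+\varepsilon_j
\qquad\text{and}\qquad
2\int_0^1\Omega_j(\sigma)(t_j-\sigma)\,d\sigma\geq p\,t_j^2+f_1(t_j).
\]
\end{enumerate}
\end{lemma}

The essential point is that the bound on $\sum_j\varepsilon_j$ does not depend on $J$.

\begin{proof}[Proof of Proposition \ref{prop1}]
\textit{Step 1: reduction to two schools.} Maximize $\sum_s\lambda_sB(G_s,x_s)$ over all probability vectors $\lambda$ with $\sum_s\lambda_sx_s=x$. This linear program has a solution with at most two positive entries. If those entries correspond to schools with $x_s=x$, we can use the rule of one of them. We may therefore assume that $n=2$ and $x_1<x<x_2$.

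\medskip\noindent\textit{Step 2: the return to effort in the two schools.} Let
\[
A_i:=\frac{\lambda_ix_i}{x},\qquad C_i:=\frac{\lambda_i(1-x_i)}{1-x},\qquad
D^+:=\lambda_1-A_1,\qquad D^-:=\lambda_2-C_2 .
\]
All these numbers are positive. With $D:=D^++D^-$, we have $A_1+C_2+D=1$, $C_1=A_1+D$, and $A_2=C_2+D$. Set
\[
\beta:=A_1+D^-,\qquad p:=A_1/D,\qquad r:=C_2/D .
\]
Then $1-\beta=C_2+D^+$, and
\begin{equation}\label{eq:room}
D^+p\leq\beta,\qquad D^+(1+r)\leq1-\beta,\qquad1+p+r=1/D .
\end{equation}

From now on, all masses and indices are computed at the prior $x$. The probability of grade $g$ at the prior $x_i$ is then $M_g[1+(x_i-x)z_g]$. So \eqref{eq:B} gives
\begin{equation}\label{eq:target}
\frac{\lambda_iB(G_i,x_i)}{x(1-x)}=\sum_{g\text{ of }G_i}M_gz_g^2\,w_i(xz_g),
\qquad w_i(t):=\frac{A_iC_i}{\lambda_i(1-t)+A_it}.
\end{equation}
For $t\in(0,1]$, using $D^+\leq D$ and $D^-+D^+t\geq Dt$, we obtain
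\begin{align}
w_1(t)&=\beta+D^+\Big[1-\frac{(A_1+D)(1-t)}{A_1+D^+(1-t)}\Big]\leq\beta+D^+\frac{f_1(t)}{t^2},\label{eq:w1}\\
w_2(t)&=1-\beta-D^+\Big[1-\frac{C_2(1-t)}{C_2+D^-+D^+t}\Big]\leq1-\beta-D^+\frac{f_2(t)}{t^2}.\label{eq:w2}
\end{align}

\medskip\noindent\textit{Step 3: initial weights.} Order the grades of $G_i$ by decreasing index. Their cumulative masses define at most $K-1$ cutoffs in $(0,1)$. Give weight $\beta$ to each cutoff of $G_1$, and weight $1-\beta$ to each cutoff of $G_2$. These weights sum to at most $K-1$.

\medskip\noindent\textit{Step 4: positive indices.} We now define the functions of Lemma~\ref{lem2} for $\tau>0$. We write them in terms of $\sigma=x\tau$, and set them to zero for $\sigma>1$.

List the grades of $G_1$ with positive index as $j=1,\dots,J$, in increasing order of index. Let $t_j:=xz_j\in(0,1]$ and $u_j:=M_j+\dots+M_J$. As indices have mean zero, each $u_j$ is one of the cutoffs of $G_1$. Apply Lemma~\ref{lem3}, and attach to $u_j$ the function
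\[
\omega_j:=(\beta-D^+p)\,\mathbf 1_{(t_{j-1},t_j]}+D^+(\Omega_j-\Omega_{j-1}).
\]
We have $0\leq\omega_j\leq\beta+D^+\varepsilon_j$ and $\sum_j\omega_j\leq\beta+D^+\rho$. Raise the weight of $u_j$ by $D^+\varepsilon_j$. By \eqref{eq:room}, these increases total at most $D^+/D$. Using \eqref{eq:NP}, Lemma~\ref{lem3}(ii), and \eqref{eq:w1} in turn,
\begin{align*}
2\sum_j\int_0^\infty\omega_j\,\ell_{u_j}\,d\tau
&\geq\frac1{x^2}\sum_jM_j\cdot2\int_0^1\Big(\sum_{i\leq j}\omega_i\Big)(t_j-\sigma)\,d\sigma\\
&\geq\frac1{x^2}\sum_jM_j\big[\beta t_j^2+D^+f_1(t_j)\big]
\;\geq\;\sum_jM_jz_j^2\,w_1(t_j).
\end{align*}

Define $M'_j,z'_j,t'_j,u'_j$ in the same way from $G_2$, and attach to $u'_j$ the function
\[
\omega'_j:=(1-\beta-D^+\rho)\,\mathbf 1_{(t'_{j-1},t'_j]}.
\]
By \eqref{eq:room} it takes values in $[0,1-\beta]$, so no further weight is needed. Moreover $\sum_j\omega_j+\sum_j\omega'_j\leq1$. Using \eqref{eq:NP}, Lemma~\ref{lem3}(i), and \eqref{eq:w2},
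\[
2\sum_j\int_0^\infty\omega'_j\,\ell_{u'_j}\,d\tau
\geq\frac1{x^2}\sum_jM'_j\big[(1-\beta)(t'_j)^2-D^+f_2(t'_j)\big]
\geq\sum_jM'_j(z'_j)^2\,w_2(t'_j).
\]
All other cutoffs receive the zero function for $\tau>0$. We have now accounted for every term of \eqref{eq:target} with positive index, for both schools.

\medskip\noindent\textit{Step 5: negative indices.} Exchange the names of the two productive values and of the two schools. This replaces each prior $x$ by $1-x$, each index $z$ by $-z$, and $\ell_u(\tau)$ by $\ell_{1-u}(-\tau)$. It leaves $B$ unchanged. It also exchanges $A_1$ with $C_2$, $D^+$ with $D^-$, and $\beta$ with $1-\beta$, so the initial weights of Step 3 are preserved. Step 4 therefore supplies functions for $\tau<0$ that account for all terms with negative index, using additional weight at most $D^-/D$.

The total weight is at most $K-1+(D^++D^-)/D=K$. Lemma~\ref{lem2} completes the proof.
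\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $e_s$ be the equilibrium efforts of the given system, and let $\bar e$ be their average. Apply Proposition~\ref{prop1} with $x_s=\bar\theta_s+e_s$. Since $c'$ is convex, the resulting rule satisfies
\[
B(G,\bar\theta+\bar e)\geq\sum_s\lambda_sB(G_s,x_s)=\sum_s\lambda_sc'(e_s)\geq c'(\bar e).
\]
By Lemma~\ref{lem1}, $e^*:=\xi(\bar\theta,G)\geq\bar e$. As $c'(e^*)\leq1$, the concave function $e-c(e)$ is increasing on $[0,e^*]$. Hence $e^*-c(e^*)\geq\bar e-c(\bar e)\geq\sum_s\lambda_s[e_s-c(e_s)]$.
\end{proof}

To see why one grade suffices, note that a weak school gains most from boundaries among high marks, since good news about its students is surprising. A strong school gains most from boundaries among low marks. The comprehensive school starts by dividing $K-1$ boundaries between the two sets of cutoffs. Where the weak school's cutoffs are crowded together, little is lost by omitting some, because a neighboring cutoff does nearly the same job. This loss is covered by the gain from concealing the student's track. Where the cutoffs are far apart the loss is larger, but there is room for only a few such cutoffs. Lemma~\ref{lem3} accordingly gives extra weight to a cutoff in proportion to the gap below it, together with a single lump near the top. The total is bounded regardless of $K$.

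Theorem~\ref{thm1} applies to every assignment of students, including those that a planner could sustain only by compulsion or through fees. The comprehensive school needs neither. Its performance depends on the population only through the average type.

\section{Comprehensive Schools with the Same Grades}\label{sec:same}

We now suppose that the grading scale cannot be lengthened. Call welfare minus $\bar\theta$ the \textit{surplus} from effort.

\begin{proposition}\label{prop2}
Let $K\geq2$.
\begin{enumerate}
\item[(i)] Under the assumptions of Proposition~\ref{prop1}, some rule $G$ with $K$ grades satisfies
\[
B(G,x)\geq\frac{K-1}{K}\sum_s\lambda_sB(G_s,x_s).
\]
\item[(ii)] This constant is best possible. Moreover, for every $\chi>(K-1)/K$, there are a test, a population, and a two-school system with $K$ grades such that every comprehensive school with $K$ grades generates less than $\chi$ times its surplus.
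\end{enumerate}
\end{proposition}

\begin{proof}
For (i), multiply all weights and functions in the proof of Proposition~\ref{prop1} by $(K-1)/K$ before applying Lemma~\ref{lem2}.

For (ii), let $\eta>0$ be small and rational, and let $\epsilon>0$ be much smaller. The marks are $0,1,\dots,K$. For $1\leq j\leq K-1$, let $Q(j)=\epsilon\eta^{-2j}$ and $P(j)=Q(j)+\epsilon\eta^{-j}$. Let $Q(K)=0$ and $P(K)=\epsilon\eta^2$. Mark $0$ takes the remaining probability. A share $\eta/(1+\eta)$ of the students have type $\eta$ and the others have type $\eta^3$, so that $\bar\theta=\eta^2$.

Fix $\eta$ and let $\epsilon\to0$. All efforts are $O(\epsilon)$, so surplus in school $s$ is $B(G_s,\bar\theta_s)/c''(0)+o(\epsilon)$, uniformly over rules. It is thus enough to compare returns at the priors $\bar\theta_s$.

Separate the two types. Let the weak school report whether the mark is $K$. Its return is at least $\epsilon\eta^2(1-\eta^3)$. Let the strong school give each of the marks $1,\dots,K-1$ its own grade. Its return is at least $(K-1)\epsilon\eta(1-\eta)/(1+\eta)$. The average return is therefore at least $\epsilon\eta^2[K-O(\eta)]$.

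Now consider a comprehensive school. Since $B$ is convex in $G$, we may restrict attention to deterministic rules. Consider the terms $(P_g-Q_g)^2/M_g$ at the prior $\eta^2$. The grade containing mark $0$ contributes $O(\epsilon^2)$. A grade consisting of mark $K$ alone contributes $\epsilon$. In any other grade, let $j$ be the largest mark below $K$. Then $P_g-Q_g\leq\epsilon\eta^{-j}/(1-\eta)$ and $M_g\geq\epsilon\eta^{-2j}$, so the grade contributes at most $\epsilon/(1-\eta)^2$. The return is thus at most $(K-1)\epsilon\eta^2/(1-\eta)^2+O(\epsilon^2)$. Letting $\epsilon\to0$ and then $\eta\to0$ proves (ii).
\end{proof}

Part (i) combines Proposition~\ref{prop1} with decreasing returns to the number of grades, as in \citet{Tian}. Part (ii) shows that no grading scale is long enough to make tracking useless for every test. In Theorem~\ref{thm1}, therefore, $K+1$ cannot be replaced by $K$ for any $K\geq2$.

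\section{Three or More Productive Values}\label{sec:three}

Let the productive value $v$ now range over a finite set of real numbers. As in the three-value example of \citet{BV}, its distribution is $(1-\theta-e)\underline\pi+(\theta+e)\overline\pi$. We choose units so that the mean of $\overline\pi$ exceeds that of $\underline\pi$ by 1. Marks are ordered, and a student of value $v$ obtains mark $y$ with probability $T_v(y)$. We assume \textit{monotone likelihood ratios}: for all $v>v'$ and $y>y'$,
\[
\overline\pi_v\,\underline\pi_{v'}\geq\overline\pi_{v'}\,\underline\pi_v
\qquad\text{and}\qquad
T_v(y)\,T_{v'}(y')\geq T_v(y')\,T_{v'}(y).
\]
With two values, any test satisfies this assumption once its marks are suitably ordered. The rest of the model is unchanged.

\begin{theorem}\label{thm2}
Let $K\geq2$.
\begin{enumerate}
\item[(i)] For every equilibrium of every school system with $K$ grades, some comprehensive school with $2K-1$ grades has a unique equilibrium, whose average effort and welfare are at least as large.
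\item[(ii)] There is an environment with three productive values in which a two-school system with $K$ grades generates strictly higher welfare than every comprehensive school with $2K-2$ grades.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ and $Q$ be the distributions of marks under $\overline\pi$ and $\underline\pi$, and define $M_g$ and $z_g$ as before. Let $G_v(g)$ be the probability of grade $g$ given $v$, and let $\bar v_g$ be the wage at grade $g$. The return to effort is
\[
B(G,x)=\sum_gM_gz_g\bar v_g
=1-\sum_g\frac1{M_g}\sum_{v>v'}(v-v')\big(\overline\pi_v\underline\pi_{v'}-\overline\pi_{v'}\underline\pi_v\big)G_v(g)G_{v'}(g).
\]
The inner sums are non-negative and do not depend on $x$. So $B$ is at most 1 and is concave in $x$. Equilibrium requires $c'(e)=B(G_s,\bar\theta_s+e)^+$. If a school's equilibrium return is negative, replace its rule by an uninformative one, which leaves its effort at zero. We may thus assume $c'(e_s)=B(G_s,x_s)$, where $x_s=\bar\theta_s+e_s$.

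\medskip\noindent(i) Rank students by their marks, breaking ties at random. Call a rule \textit{monotone} if its grades are intervals of this ranking. The index of a mark is the posterior mean of $(\overline\pi_v-\underline\pi_v)/(x\overline\pi_v+(1-x)\underline\pi_v)$, which is non-decreasing in $v$. Hence, at every $x$, both the index and the expected value are non-decreasing in the mark. This has two consequences.

First, at a given $x$, any rule $G$ can be replaced by a monotone rule with as many grades and a weakly higher return. Order the grades of $G$ by decreasing wage, and let $G'$ be the monotone rule with the same masses, starting from the highest marks. The partial sums of $M_g(z'_g-z_g)$ and of $M_g(\bar v'_g-\bar v_g)$ are non-negative, and their totals are zero. Both $\bar v_g$ and $z'_g$ are non-increasing in $g$, so summation by parts gives
\[
\sum_gM_gz_g\bar v_g\leq\sum_gM_gz'_g\bar v_g\leq\sum_gM_gz'_g\bar v'_g .
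\]

Second, splitting a grade of a monotone rule into two intervals weakly raises $B$ at every $x$. Indeed, the change is the mass of that grade times the covariance between index and wage within it. In particular, monotone rules have $B\geq0$. By concavity their return is either always zero or always positive, so Lemma~\ref{lem1} applies to them.

Now reduce to two schools as in Step 1 of Proposition~\ref{prop1}, and make each rule $G_i$ monotone without lowering $B(G_i,x_i)$. Let $G$ use the boundaries of both rules. It has at most $2K-1$ grades, and
\[
B(G,x)\geq\sum_i\lambda_iB(G,x_i)\geq\sum_i\lambda_iB(G_i,x_i).
\]
The proof of Theorem~\ref{thm1} then applies unchanged.

\medskip\noindent(ii) Let the values be $-1/(2\epsilon)$, $0$, and $1/(2\epsilon)$, with $\underline\pi=(\epsilon,1-\epsilon,0)$ and $\overline\pi=(0,1-\epsilon,\epsilon)$. The marks are $1,\dots,2K-1$, and $T_0$ is uniform. Choose non-decreasing functions $\psi^+$ and $\psi^-$ of the mark, with values in $(-1,1)$ and mean zero under $T_0$. Let $\psi^+$ jump exactly after the marks $1,3,\dots,2K-3$, and $\psi^-$ exactly after the marks $2,4,\dots,2K-2$. The highest value has mark distribution $(1+\psi^+)T_0$ and the lowest has $(1-\psi^-)T_0$. Likelihood ratios are monotone.

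Let $\psi:=\psi^++\psi^-$. Write $\mathbb E$ for expectations under $T_0$, and let a subscript $G$ denote conditional expectation given the grade. Direct computation gives, uniformly in $G$ and $x$,
\[
B(G,x)=\frac\epsilon2\,\mathbb E\Big[\psi_G\big(x\psi^+_G+(1-x)\psi^-_G\big)\Big]+O(\epsilon^2).
\]
Let half of the students have type $\eta$, and half type $1-\eta$. Separate them, and let the weak school report $\psi^-$ and the strong school report $\psi^+$. Each uses $K$ grades. As $\eta\to0$, the coefficient of $\epsilon$ in the average return tends to $\frac14\mathbb E[\psi\psi^-]+\frac14\mathbb E[\psi\psi^+]=\frac14\mathbb E[\psi^2]$.

In a comprehensive school the coefficient is $\frac14\mathbb E[\psi_G^2]$. Since $\psi$ takes $2K-1$ distinct values, its maximum over the compact set of rules with $2K-2$ grades is strictly below $\frac14\mathbb E[\psi^2]$. Fix $\eta$ small enough to preserve this gap, then $\alpha\in(1-\eta,1)$ and any admissible cost. As $\epsilon\to0$, surplus in every equilibrium is $\sum_s\lambda_sB(G_s,\bar\theta_s)/c''(0)+o(\epsilon)$. So the two-school system is strictly better for small $\epsilon$.
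\end{proof}

With two productive values, employers want to learn the same thing about every student, and only their priors differ across schools. With three values, they may want to learn different things. In the example they ask whether a student of the weak school is exceptionally bad, and whether a student of the strong school is exceptionally good. A boundary that answers one question is a poor substitute for a boundary that answers the other, and concealing the track brings almost no offsetting gain.

\section{Conclusion}\label{sec:conc}

We have measured the incentive value of tracking in units of grades. When employers seek to learn whether a student is qualified, tracking is worth at most one grade, whatever the test, the population, and the length of the grading scale. When they distinguish three or more levels of productivity, it can be worth as many as $K-1$ grades, and under monotone likelihood ratios it is never worth more.

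An argument for tracking based on tailored grading must therefore include a reason why the grading scale cannot be lengthened. With binary values, it must explain why adding a single grade costs more than sorting the students.

\section*{Appendix: Proof of Lemma \ref{lem3}}

Symbols introduced in this appendix are local to it. Let $\eta:=1/(1+r)$, and let $\kappa\in(0,1)$ be the unique solution of $3\kappa^2/(1+\kappa+\kappa^2)=\eta$. Define
\begin{gather*}
k:=1-\kappa,\qquad q:=1+\kappa+\kappa^2,\qquad\gamma:=\frac1{1-\kappa^3},\qquad h:=3\gamma k=\frac3q,\\
S:=3-\eta=h(1+\kappa),\qquad R:=3-\eta S,\qquad
\delta:=1+r-h=\frac{k^2}{3\kappa^2}\Big(1+\frac{3\kappa}q\Big)>0 .
\end{gather*}
The ratio $3\kappa/q$ increases from $0$ to $1$ as $\kappa$ does, and equals $9/13$ at $\kappa=1/3$. Its square is $\eta h$. Set
\[
\rho(\sigma):=3\gamma\min\{\sigma,k\},\qquad\varphi(t):=2\int_0^t\rho(\sigma)(t-\sigma)\,d\sigma .
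\]
Then $0\leq\rho\leq h\leq1+r$. We have $\varphi(t)=\gamma t^3$ for $t\leq k$, and $\varphi(1-s)=1-Ss+hs^2$ for $s\leq\kappa$.

\bigskip\noindent\underline{\textit{Step 1: part (i).}}
Write $f_2(1-s)=(1-s)^3/(1-\eta s)$. If $s\geq\kappa$, then $\eta s\geq h\kappa^3\geq\kappa^3$, so $f_2(1-s)\geq\varphi(1-s)$. If $s\leq\kappa$, then
\[
(1-\eta s)\big[f_2(1-s)-\varphi(1-s)\big]=s^2\big[R-h-(1-\eta h)s\big].
\]
The bracket on the right is decreasing in $s$, and by the first case it is non-negative at $s=\kappa$. This proves (i), and also shows that $R\geq h$.

\bigskip\noindent\underline{\textit{Step 2: the construction for part (ii).}}
Let
\[
N:=1+p\eta,\qquad T:=S+3p,\qquad s^*:=N/T,\qquad t^*:=1-s^*,\qquad L:=(p+\delta)/t^* .
\]
If $t_j\leq t^*$, set
\[
\varepsilon_j:=L(t_j-t_{j-1}),\qquad
\Omega_j(\sigma):=\min\Big\{p+\rho(\sigma),\sum_{1\leq i\leq j:\ t_i\geq\sigma}(p+\varepsilon_i)\Big\}.
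\]
If $t_j>t^*$, set $\Omega_j:=\rho+p\,\mathbf 1_{[0,t_j]}$. Let $\varepsilon_j:=h$ for the first such $j$, and $\varepsilon_j:=0$ for the later ones. By construction $\Omega_j\leq p+\rho$ and $0\leq\Omega_j-\Omega_{j-1}\leq p+\varepsilon_j$. Also $\sum_j\varepsilon_j\leq Lt^*+h=1+p+r$. It remains to show that
\[
I_j:=2\int_0^1\Omega_j(\sigma)(t_j-\sigma)\,d\sigma-p\,t_j^2\;\geq\;f_1(t_j).
\]
If $t_j=1-s>t^*$, then $I_j=\varphi(1)-\varphi'(1)s=1-Ss$. The claim then follows from
\begin{equation}\label{eq:top}
(p+s)\big[1-Ss-f_1(1-s)\big]=s\,(N-Ts+ps^2)\geq0\qquad\text{for }0\leq s\leq s^*.
\end{equation}

\bigskip\noindent\underline{\textit{Step 3: reduction of the case $t_j\leq t^*$ to one inequality.}}
Define
\[
\Psi(t,H):=2\int_0^t\min\{\rho(\sigma),H\}(t-\sigma)\,d\sigma-\frac{4H^3}{27L^2}.
\]
We claim that $I_j\geq\Psi(t_j,H)$ whenever $t_j\leq t^*$ and $0\leq H\leq3p$. Let $d:=t_j-t_{j-1}$. The function $\Omega_j$ vanishes above $t_j$. On $(t_{j-1},t_j]$ we have $\Omega_j-p\geq\min\{\rho,Ld\}$. On $(0,t_{j-1}]$ the sum defining $\Omega_j$ has at least two terms, so $\Omega_j-p\geq\min\{\rho,\,p+L(t_j-\sigma)\}$. Hence $I_j$ falls short of the first term of $\Psi(t_j,H)$ by at most
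\[
E(d):=(H-Ld)^+d^2+2\int_d^\infty(H-p-La)^+\,a\,da .
\]
While $Ld<H-p$, we have $E'(d)=d(2p-Ld)\geq0$, because $H\leq3p$. Once $Ld\geq H-p$, the integral vanishes and $E(d)=(H-Ld)^+d^2\leq4H^3/(27L^2)$. This proves the claim.

For $a\in(0,1]$ we have $\rho(a\sigma)\geq a\rho(\sigma)$, and so $\Psi(at,aH)\geq a^3\Psi(t,H)$. On the other hand, $f_1(at)\leq a^3f_1(t)$. It therefore suffices to find
\begin{equation}\label{eq:goal}
H\in[0,3p]\quad\text{such that}\quad\Psi(t^*,H)\geq f_1(t^*).
\end{equation}
Steps 4 and 5 provide two estimates, and Step 6 uses them to choose $H$.

\bigskip\noindent\underline{\textit{Step 4: first estimate.}}
Let $V:=1+3\kappa^2p+3\kappa^3p^2$ and $W:=1+3p+3p^2$. We show that
\begin{equation}\label{eq:est1}
(p+\delta)\big(V+\sqrt{VW}\big)\geq2p\,(S-1+pS)\qquad\text{if }\kappa\geq\tfrac13\text{ or }p\leq1 .
\end{equation}
Suppose first that $\kappa\leq1/3$ and $p\leq1$. Then $\delta=(1-\eta h)/\eta\geq\frac{88}{169}\cdot\frac{13}3>2$. Also $V\geq1$ and $\sqrt W\geq1+\frac32p$. The left side is thus at least $(p+2)(2+\frac32p)\geq4p+6p^2$, which suffices since $S\leq3$.

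Suppose next that $\kappa\geq1/3$. Write
\[
W=\big(1+\tfrac32p\big)^2+\tfrac34p^2,\qquad
V=\big(1+\tfrac32\kappa^2p\big)^2+3\kappa^3\big(1-\tfrac34\kappa\big)p^2 .
\]
On $[\frac13,1]$ we have $\kappa(1-\frac34\kappa)\geq\frac14$. So the Cauchy--Schwarz inequality gives $\sqrt{VW}\geq(1+\frac32p)(1+\frac32\kappa^2p)+\frac34\kappa p^2$. Using $1+4\kappa^2\geq4\kappa$, we obtain
\[
V+\sqrt{VW}\geq2+\nu p+\tfrac{21}4\kappa^2p^2,\qquad\text{where }\nu:=\tfrac32+\tfrac92\kappa^2\geq5\kappa .
\]
Furthermore $\delta\geq\frac59k^2/\kappa^2$, and $S-2=k(1+2\kappa)/q\leq\frac76k$ because $7\kappa^2-5\kappa+1>0$. Substitute $p=kX/\kappa$. The left side of \eqref{eq:est1} minus the right side is then at least $k^2/\kappa^2$ times
\[
\tfrac{10}9+\big(\tfrac{25}9k-\tfrac73\kappa\big)X+\big(\tfrac92\kappa^2+\tfrac{35}{12}k^2-\tfrac73k-\tfrac52\big)X^2+\tfrac{21}4\kappa kX^3 .
\]
Since $\kappa+k=1$, this expression equals $\kappa^2F_2+\kappa kF_1+k^2F_0$, where
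\[
F_2=\tfrac{10}9-\tfrac73X+2X^2,\quad
F_1=\tfrac{20}9+\tfrac49X-\tfrac{22}3X^2+\tfrac{21}4X^3,\quad
F_0=\tfrac{10}9+\tfrac{25}9X-\tfrac{23}{12}X^2 .
\]
For $X\geq0$:
\begin{itemize}
\item $F_2>0$, as its discriminant is negative;
\item $F_1>0$, as $\frac{22}3X^2-\frac{21}4X^3\leq\frac4{27}(\frac{22}3)^3(\frac4{21})^2<2.13<\frac{20}9$;
\item $F_1+2F_0=\frac{40}9+X\big(6-\frac{67}6X+\frac{21}4X^2\big)>0$, as $(\frac{67}6)^2<126$.
\end{itemize}
Because $0\leq k/\kappa\leq2$, the last two facts give $F_1+(k/\kappa)F_0>0$. This proves \eqref{eq:est1}.

\bigskip\noindent\underline{\textit{Step 5: second estimate.}}
We show that
\begin{equation}\label{eq:est2}
Ls^*\geq0.385\,h\qquad\text{if }\kappa\leq\tfrac13\text{ or }s^*\leq\tfrac38\kappa .
\end{equation}
Let $Y:=\eta/s^*$. As $\eta T=3N-R$, we have $Y=3-R/N\in(0,3)$. Using $p+\delta=N/\eta-h$, the inequality in \eqref{eq:est2} becomes
\begin{equation}\label{eq:est2b}
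Y(3-Y)(0.385+0.615\,s^*)\leq R/h .
\end{equation}

Suppose that $\kappa\leq1/3$. Then $\eta\leq9\kappa/13$, and $R/h=q-\kappa^2S\geq1+\kappa-2\kappa^2\geq1+\kappa/3$. The left side of \eqref{eq:est2b} equals
\[
(3-Y)(0.385\,Y+0.615\,\eta)\leq\frac{(1.155+0.615\,\eta)^2}{1.54}\leq\frac{(1.155+0.426\,\kappa)^2}{1.54}.
\]
The last expression is convex in $\kappa$, and is below $1+\kappa/3$ at both $\kappa=0$ and $\kappa=1/3$. So \eqref{eq:est2b} holds.

Suppose that $\kappa\geq1/3$ and $s^*\leq3\kappa/8$. Then $Y\geq8\kappa/q$, and so
\[
Y(3-Y)\leq4-Y\leq4(1-\kappa+\kappa^2)/q .
\]
As $R/h\geq1$, it suffices that $4(1-\kappa+\kappa^2)(0.385+0.231\kappa)\leq q$, that is,
\[
0.54-1.616\,\kappa-0.384\,\kappa^2+0.924\,\kappa^3\leq0 .
\]
This polynomial is convex on $[\frac13,1]$ and negative at both endpoints. This proves \eqref{eq:est2}.

\bigskip\noindent\underline{\textit{Step 6: the choice of $H$.}}
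Let $w:=\sqrt{V/W}\in(0,1)$ and $u:=1-w$. Direct computation gives $p+s^*=W/T$, $\gamma(W-V)=pT$, and $Tt^*=S-1+pS\leq2+3p$. Therefore
\[
\gamma(1-w^2)=\frac p{p+s^*},\qquad
\gamma u=\frac{pT}{W+\sqrt{VW}},\qquad
H_0:=3\gamma ut^*\leq3p .
\]
Moreover, the inequality in \eqref{eq:est1} says exactly that $L\geq2\gamma u/w$.

\medskip\noindent\textit{Case 1: the hypothesis of \eqref{eq:est1} holds, and $ut^*\leq k$.} Take $H=H_0$. Then $\min\{\rho(\sigma),H\}=3\gamma\min\{\sigma,ut^*\}$, and so
\[
\frac{\Psi(t^*,H)}{(t^*)^3}=\gamma(1-w^3)-\frac{4\gamma^3u^3}{L^2}\geq\gamma(1-w^3-uw^2)=\gamma(1-w^2)=\frac{f_1(t^*)}{(t^*)^3}.
\]

\medskip\noindent\textit{Case 2: all remaining parameters.} We first check that $h\leq3p$ and $Ls^*\geq0.385\,h$. If the hypothesis of \eqref{eq:est1} fails, then $p>1$ and $\kappa<1/3$, and the two claims follow from $h\leq3$ and \eqref{eq:est2}. Otherwise $ut^*>k$. Then $h=3\gamma k<H_0\leq3p$, $s^*<\kappa$, and
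\[
L\geq\frac{2\gamma u}{1-u}>\frac{2\gamma k}{t^*-k}=\frac{2h}{3(\kappa-s^*)}.
\]
If $s^*\geq3\kappa/8$ this gives $Ls^*\geq0.4\,h$, and if not then \eqref{eq:est2} applies.

Now take $H=\rho(t^*)\leq h$. Since $0.385^2>4/27$, we have $4H^3/(27L^2)\leq H(s^*)^2$. As $\rho$ is non-decreasing, \eqref{eq:top} yields
\[
\Psi(t^*,H)\geq\varphi(t^*)-H(s^*)^2
=1-Ss^*+2\int_{t^*}^1\big(\rho(\sigma)-H\big)(\sigma-t^*)\,d\sigma\geq f_1(t^*).
\]
So \eqref{eq:goal} holds in both cases, which completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem[Bhatt et al.(2021)]{BNOP} Bhatt, A., Nazer, B., Ordentlich, O. and Polyanskiy, Y. (2021). Information-distilling quantizers. \textit{IEEE Transactions on Information Theory}, 67. arXiv:1812.03031.

\bibitem[Bizzotto and Vigier(2025)]{BV} Bizzotto, J. and Vigier, A. (2025). Sorting and grading. \textit{Journal of the European Economic Association}, 23, 682--704. arXiv:2208.10894.

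\bibitem[Bulow and Klemperer(1996)]{BK} Bulow, J. and Klemperer, P. (1996). Auctions versus negotiations. \textit{American Economic Review}, 86, 180--194.

\bibitem[Coate and Loury(1993)]{CL} Coate, S. and Loury, G. (1993). Will affirmative-action policies eliminate negative stereotypes? \textit{American Economic Review}, 83, 1220--1240.

\bibitem[Dewatripont et al.(1999)]{DJT} Dewatripont, M., Jewitt, I. and Tirole, J. (1999). The economics of career concerns, part I: comparing information structures. \textit{Review of Economic Studies}, 66, 183--198.

\bibitem[Dubey and Geanakoplos(2010)]{DG} Dubey, P. and Geanakoplos, J. (2010). Grading exams: 100, 99, 98, \dots\ or A, B, C? \textit{Games and Economic Behavior}, 69, 72--94.

\bibitem[Kamenica and Gentzkow(2011)]{KG} Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. \textit{American Economic Review}, 101, 2590--2615.

\bibitem[Kurkoski and Yagi(2014)]{KY} Kurkoski, B. and Yagi, H. (2014). Quantization of binary-input discrete memoryless channels. \textit{IEEE Transactions on Information Theory}, 60. arXiv:1107.5637.

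\bibitem[Li and Yang(2020)]{LY} Li, A. and Yang, M. (2020). Optimal incentive contract with endogenous monitoring technology. \textit{Theoretical Economics}, 15, 1135--1173.

\bibitem[Lundberg and Startz(1983)]{LS} Lundberg, S. and Startz, R. (1983). Private discrimination and social intervention in competitive labor markets. \textit{American Economic Review}, 73, 340--347.

\bibitem[Lyu et al.(2023)]{LSZ} Lyu, Q., Suen, W. and Zhang, Y. (2023). Coarse information design. arXiv:2305.18020.

\bibitem[Madow(1949)]{Madow} Madow, W. (1949). On the theory of systematic sampling, II. \textit{Annals of Mathematical Statistics}, 20, 333--354.

\bibitem[Onuchic and Ray(2023)]{OR} Onuchic, P. and Ray, D. (2023). Conveying value via categories. \textit{Theoretical Economics}, 18, 1407--1439.

\bibitem[Reid and Williamson(2011)]{RW} Reid, M. and Williamson, R. (2011). Information, divergence and risk for binary experiments. \textit{Journal of Machine Learning Research}, 12, 731--817.

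\bibitem[Tian(2022)]{Tian} Tian, J. (2022). Optimal interval division. \textit{Economic Journal}, 132, 424--435.

\end{thebibliography}

\end{document}
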